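\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{T}^d_L}
\newcommand{\pc}{p_{\mathrm{c}}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\conn}{\leftrightarrow}

\begin{document}
\title{Critical speeding-up of dynamical percolation\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau$ be the autocorrelation time of the size of the origin's cluster under discrete-time dynamical percolation on the $d$-dimensional torus of side $L$. El\c{c}i and Garoni proved that $\tau=O(L^{d-1/13})$ at criticality when $d$ is sufficiently large. We show that in every dimension $d\ge2$ the critical value of $\tau$ is smaller than the volume by a power of $L$, and that speeding-up occurs precisely when $p\to\pc$. We find the exact order of $\tau$ for all $p$ when $d=2$, and for $p\le\pc$ when $d\ge11$, where the critical order is $L^{2d/3}\log L$. The common source of these results is a Fourier bound valid on every finite graph. On transitive graphs it shows that $\tau$ is controlled, from both sides, by the first two moments of the cluster size.
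\end{abstract}

\section{Introduction}
Local Markov-chain dynamics are usually at their slowest near a phase transition~\cite{Sokal}. Individual observables need not obey this rule. Their autocorrelation time at the critical point can be negligible compared with the time taken by one sweep of the system, an effect known as \emph{critical speeding-up}. Deng, Garoni and Sokal~\cite{DGS} observed it in simulations of single-bond dynamics for the random-cluster model, including percolation, in two and three dimensions.

El\c{c}i and Garoni~\cite{EG} proved that the effect occurs for the size of the cluster of a fixed vertex in dynamical percolation, on binary trees and on tori of sufficiently large dimension. For tori, they showed that the autocorrelation time is $\Theta(L^d)$ when $p<\pc$ and $O(L^{d-1/13})$ when $p=\pc$~\cite[proposition 2.3]{EG}. Their critical bound relies on mean-field estimates. It leaves open the dimensions in which the effect was first simulated, as well as the true order of the autocorrelation time.

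These questions belong to the theory of noise sensitivity, initiated in~\cite{BKS}. Schramm and Steif~\cite{SS} bounded the Fourier weights of a function in terms of an algorithm which computes it, and this is the tool used in~\cite{EG}. Sharp decorrelation estimates are known for critical crossing and arm events in the plane~\cite{GPS,TV}, and the noise threshold is known for the largest components of the critical random graph~\cite{LP}.

In this article we remove the restriction on the dimension. We prove that on any finite transitive graph, the autocorrelation time measured in sweeps lies between constant multiples of $\kappa$ and $\sqrt\kappa$, where $\kappa$ is the squared mean of the cluster size divided by its second moment. Speeding-up thereby becomes a static question. Combined with Feng's recent power-law bound on critical clusters~\cite{Feng}, this gives speeding-up by a power of $L$ on tori of every dimension, and it also shows that there is none on either side of $\pc$. We then determine the exact order for $d=2$ and $d\ge11$.

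\subsection{Outline}
Section~\ref{sec:results} contains the definitions and the main results. Section~\ref{sec:spectral} recalls the spectral formulae and states the Fourier bound on which the article rests. Transitive graphs are treated in section~\ref{sec:transitive}, and tori of arbitrary dimension in section~\ref{sec:all}. The exact orders are obtained in sections~\ref{sec:plane} and~\ref{sec:high}. The Fourier bound is proved in section~\ref{sec:exploration}.

\subsection{Notation}
We write $g\ll h$ or $h\gg g$ for $g=O(h)$, and $g=\Theta(h)$ when $g\ll h\ll g$. The critical probability for bond percolation on $\ZZ^d$ is $\pc=\pc(d)$. When discussing tori we fix a compact interval $I\subset(0,1)$ with $\pc$ in its interior. Implied constants may depend on $d$ and $I$, but not on $L$, on $p\in I$, or on time.

The cluster of a vertex $x$, regarded as a set of vertices, is $C_x$, and $x\conn y$ means $y\in C_x$. On $\ZZ^d$ or a torus, $\|x\|$ is the sup-norm distance from $x$ to the origin. We let $\Lambda_r(x)$ be the box of radius $r$ about $x$, with boundary $\partial\Lambda_r(x)$, and put $\Lambda_r:=\Lambda_r(0)$. Non-integer radii are rounded down.

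\section{Definitions and results}
\label{sec:results}
\subsection{Dynamical percolation and autocorrelations}
Let $G=(V,B)$ be a finite simple graph and let $p\in(0,1)$. To \emph{resample} an edge is to declare it open with probability $p$ and closed otherwise, independently of the past. Discrete-time dynamical percolation $(Z_s)_{s\ge0}$ resamples one uniformly chosen edge at each step. Its continuous-time version $(Y_t)_{t\ge0}$ resamples each edge at rate one. Both are started from Bernoulli$(p)$ bond percolation, and so are stationary.

Fix a non-isolated vertex $o$ and let $f:=|C_o|$. The autocorrelation function and autocorrelation time of $f$ are
\[
\rho(s):=\frac{\cov(f(Z_0),f(Z_s))}{\var(f)},\qquad \tau:=\frac12\sum_{s\in\ZZ}\rho(|s|).
\]
Their continuous-time counterparts are
\[
\tilde\rho(t):=\frac{\cov(f(Y_0),f(Y_t))}{\var(f)},\qquad \tilde\tau:=\int_0^\infty\tilde\rho(t)\,\mathrm{d}t.
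\]
As in~\cite{EG}, a sequence of such systems exhibits \emph{speeding-up} if $\tau=o(|B|)$. We shall compare $\tau$ with the static quantities
\[
\chi:=\EE(f),\qquad \kappa:=\frac{\chi^2}{\EE(f^2)}.
\]

\subsection{Results}
Let $\torus$ be the nearest-neighbour torus of side $L\ge3$, with $o=0$.

\begin{theorem}
\label{thm:all}
For every $d\ge2$ there exists $a>0$ such that the following hold on $\torus$ for $p\in I$.
\begin{enumerate}[label=(\roman*)]
\item With $\varepsilon:=|p-\pc|+1/L$, we have
\[
\tau\ll \varepsilon^aL^d\qquad\text{and}\qquad \rho(\lceil tL^d\rceil)\ll \varepsilon^{2a}/t^2\quad\text{for all }t>0.
\]
\item Fix $\delta>0$. If $|p-\pc|\ge\delta$, then $\tau=\Theta(L^d)$ and $\rho(\lceil tL^d\rceil)=\Theta(1)$ for $0<t\le1$, with constants which also depend on $\delta$.
\item In all cases $\tau\gg L^{2d/3}$.
\end{enumerate}
In particular $\tau=O(L^{d-a})$ at $\pc$, and a sequence $p_L\in I$ exhibits speeding-up if and only if $p_L\to\pc$.
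\end{theorem}

For $3\le d\le10$, part (i) uses the preprint~\cite{Feng}, through the single estimate~\eqref{eq:tail} below. None of our other bounds depends on it.

To state the exact orders, let $\alpha_1(r)$ and $\alpha_4(r)$ be the probabilities of one open arm, and of four alternating arms, to distance $r$ in critical bond percolation on $\ZZ^2$. Let
\[
\xi(p):=\min\{r\ge1:\ |p-1/2|\,r^2\alpha_4(r)\ge1\},\qquad \xi(1/2):=\infty.
\]
Up to constants, this is the planar correlation length~\cite{Kesten}.

\begin{theorem}
\label{thm:sharp}
Consider $\torus$ with $p\in I$.
\begin{enumerate}[label=(\roman*)]
\item If $d=2$, then $\tau=\Theta\bigl(L^2\alpha_1(L\wedge\xi(p))\bigr)$.
\item If $d\ge11$ and $p\le\pc$, then $\tau=\Theta\bigl(L^d\,w\log(1/w)\bigr)$, where $w:=\pc-p+L^{-d/3}$.
\end{enumerate}
At $\pc$ these orders are $L^2\alpha_1(L)$ and $L^{2d/3}\log L$, respectively.
\end{theorem}

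The predicted one-arm exponent $5/48$ for $\ZZ^2$ would make the critical planar order $L^{91/48+o(1)}$. Our last result involves no assumption on the geometry.

\begin{theorem}
\label{thm:transitive}
Let $G=(V,B)$ be a finite vertex-transitive graph of degree $D\ge1$, let $p\in(0,1)$, and put $c_0:=pD(1-p)^D/(1+pD)^2$. Then
\begin{equation}
\label{eq:main tau}
\frac{c_0}{2}\,\kappa\le\frac{\tau}{|B|}\le4\sqrt\kappa,
\end{equation}
and for every integer $s\ge1$,
\begin{equation}
\label{eq:main rho}
c_0\,\kappa\left(1-\frac{D}{|B|}\right)^s\le\rho(s)\le4\kappa\,\frac{|B|^2}{s^2}.
\end{equation}
Moreover,
\begin{equation}
\label{eq:kappa lower}
\kappa\ge\max\left\{\frac1\chi,\ \frac{\chi}{|V|},\ \frac1{(3|V|)^{1/3}}\right\}.
\end{equation}
\end{theorem}

Thus, along any sequence of transitive graphs for which $c_0$ stays bounded away from zero, speeding-up is equivalent to $\kappa\to0$.

\begin{remark}
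The proof of theorem~\ref{thm:sharp} shows that $\tau/|B|$ has order $\kappa$ in case (i) and order $\kappa\log(2/\kappa)$ in case (ii). The lower bound in~\eqref{eq:main tau} is therefore optimal. We expect that $\tau/|B|\ll\kappa\log(2/\kappa)$ on tori of every dimension, but have not proved this. For $3\le d\le10$, equation~\eqref{eq:main tau} determines the speeding-up exponent from that of $\kappa$ only to within a factor of two.
\end{remark}

\section{Spectral representations}
\label{sec:spectral}
\subsection{Autocorrelations}
Identify configurations with $\omega\in\{0,1\}^B$. The functions
\[
\Psi_A(\omega):=\prod_{e\in A}\frac{\omega_e-p}{\sqrt{p(1-p)}},\qquad A\subseteq B,
\]
form an orthonormal basis. Writing $\hat g(A):=\EE(g\Psi_A)$, we have for any function $g$
\begin{equation}
\label{eq:two time}
\EE[g(Y_0)g(Y_t)]=\sum_{A\subseteq B}\e^{-t|A|}\,\hat g(A)^2.
\end{equation}
Let $\sW$ be a random variable with $\PP(\sW=k)=\sum_{|A|=k}\hat f(A)^2/\var(f)$ for $1\le k\le|B|$. Then~\cite[lemma 3.2]{EG}
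\[
\rho(s)=\EE\Bigl[\Bigl(1-\frac{\sW}{|B|}\Bigr)^s\Bigr],\qquad
\tilde\rho(t)=\EE(\e^{-t\sW}),\qquad
\tilde\tau=\EE(\sW^{-1}),\qquad
\tau=|B|\tilde\tau-\frac12.
\]
Since $1\le\sW\le|B|$, we have $\tilde\rho(t+1)\le\tilde\rho(t)/\e$, and
\begin{equation}
\label{eq:comparison}
\frac{\tilde\tau}2\le\frac{\tau}{|B|}\le\tilde\tau\le1,\qquad
\rho(s)\le\tilde\rho(s/|B|),\qquad
\tilde\tau\le2\int_0^1\tilde\rho(t)\,\mathrm{d}t.
\end{equation}

\subsection{Cluster explorations}
The algorithm of~\cite{EG} approximates $f$ as a whole, and its error must be balanced against its revealment. We instead write $f=\sum_y\ind(o\in C_y)$ and compute each summand exactly, by exploring $C_y$. The expected number of these explorations which examine a given edge is at most twice the largest mean cluster size. This leads to the following bound.

\begin{theorem}
\label{thm:exploration}
Let $G=(V,B)$ be any finite graph, and suppose $\EE|C_y|\le\bar\chi$ for all $y\in V$. Let $\phi$ be a real function on subsets of $V$, and let $\Phi:=\sum_{y\in V}\phi(C_y)$. Then for all $k\ge1$,
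\begin{equation}
\label{eq:level}
\sum_{|A|=k}\hat\Phi(A)^2\le2k\bar\chi\sum_{y\in V}\EE[\phi(C_y)^2],
\end{equation}
and for all $t>0$,
\begin{equation}
\label{eq:cov bound}
\cov(\Phi(Y_0),\Phi(Y_t))\le\frac{2\bar\chi}{t^2}\sum_{y\in V}\EE[\phi(C_y)^2].
\end{equation}
\end{theorem}

The proof, given in section~\ref{sec:exploration}, uses the restriction argument of Schramm and Steif~\cite{SS}. Summing over starting vertices is a zero-intensity form of the ghost-field exploration which Hutchcroft~\cite{Hutchcroft} combined with the OSSS inequality.

\section{Transitive graphs}
\label{sec:transitive}
Let $T(x,y):=\PP(x\conn y)$. The tree-graph inequalities~\cite{AN} state that the probability that $x_1,x_2,x_3$ lie in one cluster is at most $\sum_v\prod_iT(x_i,v)$, and that the corresponding probability for $x_1,\dots,x_4$ is at most the sum of
\[
\sum_{v,v'}T(x_1,v)T(x_2,v)T(v,v')T(v',x_3)T(v',x_4)
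\]
and the two analogous expressions for the other pairings of the four points.

\begin{proof}[Proof of theorem~\ref{thm:transitive}]
We begin with the upper bounds. If $\kappa>1/2$ they follow from~\eqref{eq:comparison} and $\tilde\rho(t)\le\e^{-t}\le t^{-2}$. If $\kappa\le1/2$, then $\var(f)\ge\EE(f^2)/2$, and~\eqref{eq:level} with $\phi(C)=\ind(o\in C)$ gives
\[
\PP(\sW=k)\le\frac{2k\chi^2}{\var(f)}\le4\kappa k.
\]
Hence $\tilde\tau\le4\kappa b+1/b$ for every $b>0$, and the choice $b=1/(2\sqrt\kappa)$ yields $\tilde\tau\le4\sqrt\kappa$. Likewise $\tilde\rho(t)\le4\kappa/t^2$, because
\begin{equation}
\label{eq:sinh}
\sum_{k\ge1}k\e^{-kt}=\frac1{4\sinh^2(t/2)}\le\frac1{t^2}.
\end{equation}
Now apply~\eqref{eq:comparison}.

For the lower bounds, let $g$ be the indicator that all $D$ edges at $o$ are closed, and put $z:=(1-p)^D$. Then $\cov(f,g)=-z(\chi-1)$. The coefficients $\hat g(A)$ vanish for $|A|>D$, and
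\[
\sum_A|A|\,\hat g(A)^2=D\,p(1-p)\,(1-p)^{D-1}=pDz.
\]
By the Cauchy--Schwarz inequality,
\[
z^2(\chi-1)^2\le pDz\,\var(f)\,\EE[\sW^{-1}\ind(\sW\le D)].
\]
Since $\chi\ge1+pD$, we have $\chi-1\ge\chi\,pD/(1+pD)$. It follows that $\EE[\sW^{-1}\ind(\sW\le D)]\ge c_0\kappa$. Both $\tilde\tau$ and $\PP(\sW\le D)$ are therefore at least $c_0\kappa$, which gives the lower bounds in~\eqref{eq:main tau} and~\eqref{eq:main rho}.

It remains to prove~\eqref{eq:kappa lower}. The three-point tree-graph inequality gives $\EE(f^2)\le\chi^3$, and trivially $\EE(f^2)\le|V|\chi$. These are the first two bounds. For the third, note that any four vertices of a tree, repetitions allowed, can be paired so that the two connecting paths share no edge: a pairing of minimal total length has this property. Applying this to a spanning tree of $C_o$, and using the BK inequality~\cite{BK}, we obtain
\[
\EE(f^3)\le3\sum_{x,y,y'}T(o,x)T(y,y')=3|V|\chi^2.
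\]
Thus $\EE(f^2)^2\le\chi\,\EE(f^3)\le3|V|\chi^3$. Multiplying by $\EE(f^2)\le\chi^3$ gives $\kappa^{-3}\le3|V|$.
\end{proof}

\section{Tori of arbitrary dimension}
\label{sec:all}
Write $\PP_{p,\ZZ^d}$ for percolation on $\ZZ^d$. For every $d\ge2$ there exists $\beta>0$ such that
\begin{equation}
\label{eq:tail}
\PP_{\pc,\ZZ^d}(|C_0|\ge n)\ll n^{-\beta}.
\end{equation}
For $d=2$ this is classical~\cite[chapter 11]{Grimmett}, and for $d\ge11$ it holds with $\beta=1/2$~\cite{BA,FH}. For general $d\ge3$ it is~\cite[corollary 1]{Feng}. We also use the fact that $|C_0|$ on $\torus$ is stochastically dominated by $|C_0|$ on $\ZZ^d$ at the same $p$~\cite[proposition 2.1]{HH}.

\begin{proof}[Proof of theorem~\ref{thm:all}]
Here $|B|=dL^d$ and $c_0\gg1$. Part (iii) is immediate from~\eqref{eq:main tau} and~\eqref{eq:kappa lower}.

For part (i), it suffices by theorem~\ref{thm:transitive} to show that $\kappa\ll\varepsilon^{\beta/d}$, and then take $a=\beta/(2d)$. We may assume that $\varepsilon$ is small. Let $r:=\lfloor\varepsilon^{-1/d}\rfloor$. Since $r\le\sqrt L$, the box $\Lambda_r$ is the same graph in $\torus$ as in $\ZZ^d$. It has $O(1/\varepsilon)$ edges, so each configuration on it has comparable probabilities at $p$ and at $\pc$.

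At criticality, every finite set $S\ni0$ satisfies~\cite{DT}
\[
\pc\sum_{x\in S,\ y\notin S,\ x\sim y}\PP_{\pc,\ZZ^d}(0\conn x\text{ in }S)\ge1.
\]
Taking $S=\Lambda_n$ shows that the expected number of vertices of $\partial\Lambda_n$ joined to $0$ within $\Lambda_n$ is at least $1/(2d)$. Summing over $n\le r$ and changing $\pc$ to $p$, we obtain $\chi\ge c_1r$ for a constant $c_1\in(0,1]$. The event $\{|C_0|\ge c_1r/2\}$ is determined by the edges of $\Lambda_r$. By the Paley--Zygmund inequality and~\eqref{eq:tail},
\begin{equation}
\label{eq:PZ}
\frac\kappa4\le\PP(f\ge\chi/2)\le\PP(f\ge c_1r/2)\ll\PP_{\pc,\ZZ^d}(|C_0|\ge c_1r/2)\ll\varepsilon^{\beta/d}.
\end{equation}

For part (ii), it suffices to show that $\kappa\gg1$. If $p\le\pc-\delta$, then $\chi$ is at most the mean cluster size on $\ZZ^d$ at $\pc-\delta$, which is finite~\cite{DT,Grimmett}. Hence $\kappa\ge1/\chi\gg1$. At parameter $\pc+\delta$, a large box contains a cluster occupying a fixed positive fraction of its vertices, with probability tending to one~\cite[section 7.4]{Grimmett}. By transitivity, $L^d\chi$ is the expected sum of the squared sizes of the clusters of $\torus$. By monotonicity, $\chi\gg L^d$ for all $p\ge\pc+\delta$, and so $\kappa\ge\chi/L^d\gg1$.
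\end{proof}

\begin{remark}
By~\eqref{eq:PZ}, the equivalence between speeding-up and $p_L\to\pc$ requires only the absence of an infinite cluster at $\pc$, in place of~\eqref{eq:tail}. See~\cite{WY} for a proof of this for $d\ge3$ and for its recent history.
\end{remark}

\section{Two-dimensional tori}
\label{sec:plane}
Let $d=2$ and $\xi:=\xi(p)$. Let $\sA_r(x):=\{x\conn\partial\Lambda_r(x)\}$ and $\sA_r:=\sA_r(0)$. We use the following standard facts about $\ZZ^2$, in which $c>0$ is a constant; see~\cite{BK,Kesten,Nolin}.
\begin{enumerate}[label=(P\arabic*)]
\item If $p\ge1/2$ or $r\le\xi$, a rectangle with both sides of order $r$ has an open crossing with probability bounded away from zero.
\item Let $s\le r\le\xi$. Under any product measure with parameters between $1/2$ and $p$, the one-arm and four-arm probabilities to distance $r$ are $\Theta(\alpha_1(r))$ and $\Theta(\alpha_4(r))$, and $\Lambda_s\conn\partial\Lambda_r$ has probability $\Theta(\alpha_1(r)/\alpha_1(s))$.
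\item For $s\le r$ we have $\alpha_1(s)\ll(r/s)^{1/2}\alpha_1(r)$ and $\alpha_4(s)\ll(r/s)^{2-c}\alpha_4(r)$.
\item If $p>1/2$, then $\PP(|C_0|=\infty)\gg\alpha_1(\xi)$. If $p<1/2$, then $\PP(\Lambda_\xi\conn\partial\Lambda_{n\xi})\ll\e^{-cn}$.
\end{enumerate}
By \emph{gluing} we mean joining open arms with a bounded number of rectangle crossings, using (P1) and the Harris--FKG inequality.

Let $q_{p,t}(r):=\PP(Y_0\in\sA_r,\,Y_t\in\sA_r)$. Garban, Pete and Schramm proved that, for some $\gamma\in(0,1)$,
\begin{equation}
\label{eq:GPS}
q_{1/2,t}(r)\ll t^{\gamma-1}\alpha_1(r)^2,\qquad r\ge1,\quad 0<t\le1.
\end{equation}
This is the estimate which gives exceptional times on $\ZZ^2$; see~\cite[theorem 7.3 and the proof of theorem 1.5]{GPS}. We first extend it to the near-critical regime, by the method of~\cite{Kesten}.

\begin{lemma}
\label{lem:near critical}
If $r\le\xi$ and $0<t\le1$, then $q_{p,t}(r)\ll t^{\gamma-1}\alpha_1(r)^2$.
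\end{lemma}
\begin{proof}
For $p\le1/2$ this follows from~\eqref{eq:GPS} by monotone coupling, so let $p>1/2$. For $u\in[1/2,p]$, run the stationary dynamics on $\ZZ^2$ with parameter $u$ on the edges of $\Lambda_r$ and $1/2$ elsewhere. Let $H(u)$ be the probability that $\sA_{4r}$ holds at both times $0$ and $t$. The pairs $(Y_0(e),Y_t(e))$ are independent, and each has non-negative covariance. The Harris--FKG inequality therefore holds for $(Y_0,Y_t)$, and we may glue at both times at once. In particular, $q_{p,t}(r)\ll H(p)$.

Let $\mathcal P_e$ be the event that $\sA_{4r}$ holds at both times if $e$ is forced open, but not if $e$ is forced closed. The law of each pair has bounded derivative in $u$, so $H'(u)\ll\sum_e\PP(\mathcal P_e)$, where the sum is over edges of $\Lambda_r$.

Suppose $e$ is at distance $s\ge10$ from the origin. On $\mathcal P_e$ the following three independent events occur: $\sA_{s/2}$ holds at both times; $\Lambda_{2s}\conn\partial\Lambda_{4r}$ at both times; and at one of the two times there are four alternating arms from $e$ to distance $s/4$. By gluing, the product of the first two probabilities is $O(H(u))$. By (P2) and (P3), the third is $O(\alpha_4(s))$. For the remaining edges, $\PP(\mathcal P_e)\le4H(u)$, since an edge is open at both times with probability at least $1/4$. Consequently,
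\[
\frac{H'(u)}{H(u)}\ll\sum_{s=1}^rs\,\alpha_4(s)\ll r^2\alpha_4(r)\ll\frac1{p-1/2}.
\]
Integrating gives $H(p)\ll H(1/2)\le q_{1/2,t}(r)$, and~\eqref{eq:GPS} completes the proof.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:sharp}(i)]
We may assume $L\ge10$. Let $R=2^J$ be the largest power of two not exceeding $\xi\wedge(L/10)$, so that $\alpha_1(R)=\Theta(\alpha_1(L\wedge\xi))$. Put
\[
m:=\begin{cases}R^2\alpha_1(R),&p<1/2,\\ L^2\alpha_1(R),&p\ge1/2.\end{cases}
\]
Define $\|g\|_{(t)}:=\EE[g(Y_0)g(Y_t)]^{1/2}$. By~\eqref{eq:two time} this is a norm, and it lies between $|\EE(g)|$ and the $L^2$ norm $\|g\|_{(0)}$. It is monotone on non-negative functions, and multiplicative on functions of disjoint sets of edges. We claim that
\begin{equation}
\label{eq:planar upper}
\|f\|_{(0)}\ll m\,\alpha_1(R)^{1/2},\qquad \|f\|_{(t)}\ll t^{(\gamma-1)/2}\,m\,\alpha_1(R)\quad(0<t\le1).
\end{equation}

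First let $r\le R$, and let $Q$ be a set of diameter at most $r$. Suppose $x,y\in Q$ are at distance $s\ge3$. The event $\sA_r(x)\cap\sA_r(y)$ implies the independent events $\sA_{s/3}(x)$, $\sA_{s/3}(y)$ and, if $2s<r$, $\Lambda_{2s}(x)\conn\partial\Lambda_r(x)$. By (P2) and (P3) its probability is $O(\alpha_1(s)\alpha_1(r))$. For $s<3$ it is $O(\alpha_1(r))$. Summing over $x$ and $y$ with (P3) gives
\begin{equation}
\label{eq:box moment}
\Bigl\|\sum_{x\in Q}\ind(\sA_r(x))\Bigr\|_{(0)}\ll r^2\alpha_1(r).
\end{equation}

For $0\le j<J$, let $U_j$ count the vertices $x$ with $3\cdot2^j\le\|x\|<6\cdot2^j$ which are connected to $\Lambda_{2^j}$. Let $U_J$ count those with $\|x\|\ge3R$ which are connected to $\Lambda_R$. Then $f\le25+\sum_j\ind(\sA_{2^j})U_j$, and $U_j$ does not depend on the edges of $\Lambda_{2^j}$. Hence
\begin{equation}
\label{eq:dyadic}
\|f\|_{(t)}\le25+\sum_{j=0}^Jq_{p,t}(2^j)^{1/2}\,\|U_j\|_{(0)}.
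\end{equation}
Each $x$ counted by $U_j$ satisfies $\sA_{2^j}(x)$. Covering by boxes and using~\eqref{eq:box moment}, we get $\|U_j\|_{(0)}\ll4^j\alpha_1(2^j)$ for $j<J$, and $\|U_J\|_{(0)}\ll L^2\alpha_1(R)$.

The last bound is $O(m)$ if $p\ge1/2$ or $\xi\ge L/10$. In the remaining case $R>\xi/2$. Cover the torus by boxes of diameter at most $R$, with $O(n)$ of them at distance in $[nR,(n+1)R)$ from the origin for each $n\ge1$. For $n\ge4$, such a box $Q$ contributes to $U_J$ only if $\Lambda_R\conn\partial\Lambda_{(n-2)R}$. This event is independent of the events $\sA_R(x)$, $x\in Q$, and by (P4) its probability decays exponentially in $n$. Summing~\eqref{eq:box moment} over the boxes shows that $\|U_J\|_{(0)}\ll m$ in this case also.

Now insert these bounds into~\eqref{eq:dyadic}, using (P2) when $t=0$ and lemma~\ref{lem:near critical} when $t>0$. By (P3), $\sum_{j\le J}4^j\alpha_1(2^j)^b\ll R^2\alpha_1(R)^b$ for $b\in\{3/2,2\}$. This proves~\eqref{eq:planar upper}.

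We next bound the moments from below. Gluing gives $\PP(0\conn x)\gg\alpha_1(R)^2$ for $R\le\|x\|\le2R$. If $p\ge1/2$, then $\PP(\sA_{L/10})\gg\alpha_1(R)$ by (P2)--(P4), and gluing at scale $L$ gives the same lower bound for every $x$. In either case $\EE[f\ind(\sA_R)]\gg m\,\alpha_1(R)$. Since $\PP(\sA_R)\ll\alpha_1(R)$, the Cauchy--Schwarz inequality yields $\EE(f^2)\gg m^2\alpha_1(R)$. Together with~\eqref{eq:planar upper}, this shows that
\[
\chi=\Theta(m\,\alpha_1(R)),\qquad \kappa=\Theta(\alpha_1(R)),\qquad \cov(f(Y_0),f(Y_t))\ll t^{\gamma-1}\chi^2\quad(0<t\le1).
\]
If $\kappa\le1/2$, then $\var(f)\ge\EE(f^2)/2$, and integrating over $t$ in~\eqref{eq:comparison} gives $\tilde\tau\ll\kappa$. If $\kappa>1/2$ this bound is trivial. Theorem~\ref{thm:transitive} supplies the matching lower bound.
\end{proof}

\section{High-dimensional tori}
\label{sec:high}
Let $d\ge11$ and $p\le\pc$. Put $N:=L^d$, $D:=2d$ and $\langle x\rangle:=\|x\|\vee1$. On the torus at parameter $q$, write $T_q(x)$ for the probability that $0\conn x$, and $\chi_q:=\sum_xT_q(x)$, so that $\chi=\chi_p$. For $q\le\pc$ and $n>0$ we have
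\begin{gather}
T_q(x)\ll\langle x\rangle^{2-d}+N^{-2/3},\qquad \chi_{\pc}=\Theta(N^{1/3}),\label{eq:plateau}\\
\chi_q\ll(\pc-q)^{-1},\qquad \PP(f\ge n)\ll n^{-1/2},\qquad \EE(f\wedge n)\ll n^{1/2}.\label{eq:mean field}
\end{gather}
The first line follows from~\cite[corollaries 1.4 and 1.5]{HMS}. The second holds on $\ZZ^d$ by~\cite{AN,BA,FH}, and passes to the torus by stochastic domination.

The inequality $\mathrm{d}\chi_q/\mathrm{d}q\le D\chi_q^2$ of~\cite{AN} gives $1/\chi\le1/\chi_{\pc}+D(\pc-p)$. Together with~\eqref{eq:plateau} and~\eqref{eq:mean field}, it shows that $\chi=\Theta(1/w)$. Taking $n$ to be a small constant multiple of $\chi^2$ in~\eqref{eq:mean field}, we find
\[
\chi/2\le\EE[f\ind(f\ge n)]\ll(\EE(f^2)/\chi)^{1/2}.
\]
Since also $\EE(f^2)\le\chi^3$, we have
\begin{equation}
\label{eq:high moments}
\chi=\Theta(1/w),\qquad \EE(f^2)=\Theta(\chi^3).
\end{equation}

A direct application of theorem~\ref{thm:exploration} bounds the autocovariance of $f$ by $2\chi^2/t^2$. We gain a factor $t$ by applying it only after revealing the cluster of the origin in a slightly subcritical configuration.

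\begin{lemma}
\label{lem:high upper}
If $1/\chi\le t\le1$, then $\cov(f(Y_0),f(Y_t))\ll\chi^2/t$.
\end{lemma}
\begin{proof}
Put $h:=p(1-\e^{-t})$, and define $q$ by $1-p=(1-q)(1-h)$. Both $h$ and $p-q$ are $\Theta(t)$, so $\chi_q\ll1/t$. Let $\eta,\sigma,\sigma'$ be independent percolation configurations with parameters $q,h,h$. A one-edge calculation shows that $(\eta\vee\sigma,\eta\vee\sigma')$ has the law of $(Y_0,Y_t)$. Thus, with $\omega:=\eta\vee\sigma$, any function $g$ on any graph satisfies
\begin{equation}
\label{eq:sprinkling}
\cov(g(Y_0),g(Y_t))=\var\bigl(\EE[g(\omega)\mid\eta]\bigr).
\end{equation}

Let $K$ be the $\eta$-cluster of the origin, and let $G_K$ be the torus with the vertices of $K$ removed. Given $K$, the configurations on $G_K$ retain their product laws, and each edge leaving $K$ is $\omega$-open independently with probability $h$. Let $n_K(z)$ be the number of neighbours of $z$ in $K$. For $y\notin K$ let $C'_y$ be the $\omega$-cluster of $y$ in $G_K$, and define
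\[
\phi(C):=1-(1-h)^{\sum_{z\in C}n_K(z)}\le h\sum_{z\in C}n_K(z),\qquad \Phi:=\sum_{y\notin K}\phi(C'_y).
\]
A vertex $y\notin K$ is $\omega$-connected to the origin if and only if some edge between $K$ and $C'_y$ is open. Hence $\EE[f(\omega)\mid\eta]=|K|+\EE[\Phi\mid\eta]$, and
\begin{equation}
\label{eq:total variance}
\cov(f(Y_0),f(Y_t))=\var\bigl(\EE[f(\omega)\mid K]\bigr)+\EE(v_K),\qquad v_K:=\var\bigl(\EE[\Phi\mid\eta]\bigm|K\bigr).
\end{equation}
We have $\EE[f(\omega)\mid K]\le(1+hD\chi)|K|$ and $\EE(|K|^2)\le\chi_q^3$. As $t\chi\ge1$, the first term in~\eqref{eq:total variance} is $O(\chi^2/t)$.

We bound $v_K$ in two ways. Equations~\eqref{eq:sprinkling} and~\eqref{eq:cov bound}, applied to $G_K$ with $\bar\chi=\chi$, give
\begin{equation}
\label{eq:v one}
v_K\le\frac{2\chi}{t^2}\sum_{y\notin K}\EE[\phi(C'_y)^2\mid K].
\end{equation}
On the other hand, $\phi$ is non-negative and increasing. Conditioning on a value of $C'_y$ which does not contain $y'$ makes $C'_{y'}$ stochastically smaller, so
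\[
\EE[\phi(C'_y)\phi(C'_{y'})\ind(y'\notin C'_y)\mid K]\le\EE[\phi(C'_y)\mid K]\,\EE[\phi(C'_{y'})\mid K].
\]
Summing over $y$ and $y'$, we obtain
\begin{equation}
\label{eq:v two}
v_K\le\var(\Phi\mid K)\le\sum_{y\notin K}\EE\bigl[\,|C'_y|\,\phi(C'_y)^2\bigm|K\bigr].
\end{equation}

Let $*$ denote convolution on the torus. By the tree-graph inequalities, the sums in~\eqref{eq:v one} and~\eqref{eq:v two} are each at most
\[
h^2\sum_{z,z'}n_K(z)n_K(z')F(z-z'),
\]
with $F=\chi T_p^{*2}$ and $F=\chi^3T_p^{*2}+2\chi^2T_p^{*3}$, respectively. If $\Delta$ is the indicator of the neighbours of the origin, the three-point inequality for $\eta$ gives
\[
\sum_z\EE[n_K(z)n_K(z+x)]\le\chi_q\,(\Delta^{*2}*T_q^{*2})(x).
\]
The Fourier transforms on the torus of $\Delta$, $T_p$ and $T_q$ are real, and the first two are bounded in absolute value by $D$ and $\chi$. By Parseval's identity, the expectations of the sums in~\eqref{eq:v one} and~\eqref{eq:v two} are therefore at most $h^2D^2\chi_q\chi\,\Sigma$ and $3h^2D^2\chi_q\chi^3\,\Sigma$, where
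\[
\Sigma:=\sum_xT_q^{*2}(x)\,T_p^{*2}(x).
\]
Since $h^2\chi_q\ll t$, it follows that
\begin{equation}
\label{eq:v mean}
\EE(v_K)\ll t\,\chi^2\,\Sigma\,\min\{t^{-2},\chi\}.
\end{equation}

Convolving~\eqref{eq:plateau} with itself gives $T_q^{*2}(x)\le T_p^{*2}(x)\ll\langle x\rangle^{4-d}+N^{-1/3}$. We split $\Sigma$ according to which of these two terms is larger. As $d>8$,
\[
\Sigma\ll\sum_x\langle x\rangle^{8-2d}+N^{-1/3}\chi_q^2\ll1+\frac1{t^2\chi}.
\]
In~\eqref{eq:v mean}, bound the minimum by $t^{-2}$ against the first term and by $\chi$ against the second. This yields $\EE(v_K)\ll\chi^2/t$.
\end{proof}

\begin{lemma}
\label{lem:high lower}
There exist constants $c_2,t_0>0$ such that $\cov(f(Y_0),f(Y_t))\gg\chi^2/t$ whenever $c_2/\chi\le t\le t_0$.
\end{lemma}
\begin{proof}
Let $t\le1$ and $p':=p/[1-(1-p)(1-\e^{-t})]$. Then $p'\le\pc+O(t)$, and $p'$ is bounded away from one. Let $\zeta$ be percolation at $p'$, and obtain $\omega$ from $\zeta$ by retaining each open edge with probability $p/p'$. Two conditionally independent copies of $\omega$ have the law of $(Y_0,Y_t)$. Thus $u:=\EE[f(\omega)\mid\zeta]$ satisfies $\cov(f(Y_0),f(Y_t))=\EE(u^2)-\chi^2$.

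Let $n:=\lceil t^{-2}\rceil$ and $\mathcal E:=\{f(\zeta)\ge n\}$. If $t\ge c_2/\chi$ with $c_2$ large, then~\eqref{eq:mean field} gives
\[
\EE[u\ind(\mathcal E)]\ge\EE[f(\omega)\ind(f(\omega)\ge n)]\ge\chi/2.
\]
We claim that $\PP(\mathcal E)\ll t$. For $p'\le\pc$ this follows from~\eqref{eq:mean field}. For $p'>\pc$ we use the relative entropy argument of~\cite{DM}. Explore $C_0$ one edge at a time, stopping when it is exhausted or $n$ vertices have been found. At $\pc$ the expected number of examined edges is $O(\sqrt n)$. By the chain rule, the relative entropy of the exploration at $\pc$ with respect to that at $p'$ is $O(t^2\sqrt n)=O(t)$. Relative entropy dominates squared Hellinger distance, so the square roots of the probabilities of $\{|C_0|\ge n\}$ at $\pc$ and $p'$ differ by $O(\sqrt t)$. The probability at $\pc$ is $O(t)$, which proves the claim.

The Cauchy--Schwarz inequality now gives $\EE(u^2)\gg\chi^2/t$. For $t_0$ small enough, subtracting $\chi^2$ does not change the order.
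\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:sharp}(ii)]
By~\eqref{eq:comparison} and~\eqref{eq:high moments}, and since $w$ is bounded away from one, we must show that $\tilde\tau=\Theta(\chi^{-1}\log(2\chi))$. For bounded $\chi$ this follows from theorem~\ref{thm:transitive}. For large $\chi$ we have $\var(f)=\Theta(\chi^3)$, and lemmas~\ref{lem:high upper} and~\ref{lem:high lower} give
\[
\int_{c_2/\chi}^{t_0}\frac{\mathrm{d}t}{\chi t}\ll\tilde\tau\ll\frac1\chi+\int_{1/\chi}^1\frac{\mathrm{d}t}{\chi t}.
\]
Both sides have order $\chi^{-1}\log\chi$.
\end{proof}

\section{Proof of the exploration bound}
\label{sec:exploration}
\begin{proof}[Proof of theorem~\ref{thm:exploration}]
Fix $k\ge1$ and let $g:=\sum_{|A|=k}\hat\Phi(A)\Psi_A$. For $y\in V$, let $J_y$ be the set of edges with an endpoint in $C_y$, and let $\sF_y$ be generated by $J_y$ and the states of its edges. Each atom of $\sF_y$ is specified by the states of the edges in the corresponding set $J_y$. Given $\sF_y$, the other edges are therefore independent and open with probability $p$.

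Fix an atom of $\sF_y$, and expand $g$, as a function of the remaining edges, in the basis $\{\Psi_A:A\subseteq B\setminus J_y\}$. The constant coefficient is $g_y:=\EE(g\mid\sF_y)$. If $|A|=k$, the coefficient of $\Psi_A$ is $\hat g(A)$, because $g$ has no coefficient on a proper superset of $A$. Parseval's identity gives
\[
\EE(g^2\mid\sF_y)\ge g_y^2+\sum_{|A|=k}\hat g(A)^2\,\ind(A\cap J_y=\emptyset).
\]
Taking expectations and rearranging,
\[
\EE(g_y^2)\le\sum_{|A|=k}\hat g(A)^2\,\PP(A\cap J_y\ne\emptyset).
\]
For an edge $e=xx'$ we have $\sum_y\PP(e\in J_y)\le\EE|C_x|+\EE|C_{x'}|\le2\bar\chi$. A union bound over $e\in A$ therefore yields
\[
\sum_{y\in V}\EE(g_y^2)\le2k\bar\chi\,\EE(g^2).
\]
Since $\phi(C_y)$ is $\sF_y$-measurable, the Cauchy--Schwarz inequality gives
\[
\EE(g^2)=\EE(\Phi g)=\sum_{y\in V}\EE[\phi(C_y)g_y]\le\Bigl(\sum_{y\in V}\EE[\phi(C_y)^2]\Bigr)^{1/2}\bigl(2k\bar\chi\,\EE(g^2)\bigr)^{1/2}.
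\]
As $\EE(g^2)$ is the left side of~\eqref{eq:level}, that inequality follows. Multiplying it by $\e^{-kt}$, summing over $k$, and using~\eqref{eq:two time} and~\eqref{eq:sinh} gives~\eqref{eq:cov bound}.
\end{proof}

\end{document}
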